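# A critical end point in the quantum spherical p-spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The glass transition of the quantum spherical $p$-spin model is second order when quantum effects are weak and first order when they are strong. The two regimes are usually said to meet at a tricritical point. Starting from the full frequency-dependent replica free energy, we prove that this is not so for $p=3$. The second-order line ends at a point where the susceptibility jump is already finite, and first-order transitions also occur between two paramagnets. For large $p$ we obtain both lines and their junction in closed form. No static approximation or numerical solution is used.

---

Quantum fluctuations can change the order of a glass transition. Experiments on LiHo$_x$Y$_{1-x}$F$_4$ point to this possibility [1], and the quantum spherical $p$-spin model is its standard solvable example. Cugliandolo, Grempel and da Silva Santos [2,3] solved the replica equations of this model numerically for $p=3$. They found that the boundary between the paramagnetic (PM) and spin-glass (SG) phases is second order above $T^\star\approx1/6$ and first order below, and they called the junction a tricritical point. The model has since been used to develop quantum TAP theory [4] and as a toy model for holography [5].

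At a tricritical point the jumps across the first-order line shrink to zero. The alternative is a *critical end point*, where the second-order line is cut off by a first-order line that continues into the paramagnet. This occurs in the random energy model in a transverse field [6,7]. It was also found for Ising $p$-spin models [8] and, by Nieuwenhuizen and Ritort, for differently quantized spherical spins [9]. Closest to our work, the static approximation of Ref. [3] gives a PM–PM transition in a narrow window above $T^\star$. An uncontrolled approximation cannot establish so small an effect, and we know of no proof for the full equations.

In this paper we give one. For $p=3$ we show that the second-order line contains no tricritical point, that it ends by coexisting with a paramagnet of smaller susceptibility, and that two paramagnets coexist in equilibrium. For large $p$ we show that the PM–PM line is $\Gamma\simeq2/(epT)$, and that it meets the glass boundary at $T\simeq T_s/\sqrt e$, where $T_s$ is the classical transition temperature. We take the replica free energy of Ref. [2] as given. Everything deduced from it is proved.

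The Hamiltonian is

$$H=\frac1{2M}\sum_iP_i^2-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}s_{i_1}\cdots s_{i_p},\tag1$$

with a spherical constraint and centered Gaussian couplings of variance $\tilde J^2p!/(2N^{p-1})$. We set $\tilde J=\hbar=k_B=1$ and $\Gamma=1/M$. Write the imaginary-time autocorrelation as

$$G(s)=q_d(\beta s)=\sum_kG_ke^{2\pi iks},\qquad G_k=G_{-k}>0,\qquad\sum_kG_k=1.$$

Integrals over $s$ run over $[0,1]$. Insert the one-step ansatz, with $q_{\rm EA}=qG_0$ and breaking point $m$, in Eq. (2) of Ref. [2]. Up to a term independent of $G$, the quantity $-2\beta F$ becomes

$$\Phi(G)=\sum_{k\ne0}\left[\ln(\kappa k^2G_k)-\kappa k^2G_k+1\right]+\ln G_0+\frac{\beta^2}2\int G^p-\Delta(y),\tag2$$

where $\kappa=4\pi^2/(\beta\Gamma)$, $y=p\beta^2G_0^p/2$ and

$$\Delta(y)=\sup_{0\le q<1,\;0<m\le1}\left[\frac{(1-m)yq^p}{p}-\ln(1-q)-\frac1m\ln\Big(1+\frac{mq}{1-q}\Big)\right].\tag3$$

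An *equilibrium state* is a maximizer of $\Phi$. Thus $F$ is first maximized over the Parisi parameters and then minimized over $G$. This is the min–max rule discussed in Ref. [10], and it requires no solution to be discarded by hand.

The function $\Delta$ is known from the classical model [11,12]. It is convex, nondecreasing and $C^1$, and it vanishes exactly for $y\le y_s=p/(2T_s^2)$. The combination $y/p-\Delta(y)$ is the classical $-2\beta F$ at $\beta^2=2y/p$, so it is convex in $\sqrt y$. For $y\ge y_s$ the optimum obeys

$$yq^{p-2}(1-q)^2=\sigma,\qquad mq=x_p(1-q),\qquad p\Delta'(y)=(1-m)q^p,\tag4$$

where $\sigma=1/(1+x_p)$ depends only on $p$, and $m=1$ at $y=y_s$. For $p=3$ one has $x_3=1.81696$ [3], so $\sigma=0.35499$ and $y_s=1/[\sigma(1-\sigma)]=4.3673$. For large $p$, $y_s/p\simeq\ln p$.

States with $y>y_s$ are glassy. States with $y\le y_s$ are paramagnetic and have susceptibility $\chi=\beta G_0$. The second-order line consists of equilibrium states with $y=y_s$.

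Introduce the probability averages $\langle f\rangle_k=\int f(s)(1-\cos2\pi ks)\,ds$ for $k\ne0$. Varying $G$ in the direction $1-\cos2\pi ks$ gives

$$\frac1{G_k}=\kappa k^2+\frac{1-py\Delta'(y)}{G_0}+\frac{p\beta^2}2\langle G^{p-1}\rangle_k .\tag5$$

In a paramagnet, with $u=G/G_0$ and $a=\kappa G_0$, this reads

$$1/u_k=1+ak^2+y\langle u^{p-1}\rangle_k .\tag6$$

Stability is governed by the form

$$Q(\delta)=\sum_k\frac{\delta_k^2}{G_k^2}-\frac{p(p-1)\beta^2}2\int G^{p-2}\delta^2,\qquad\delta\text{ even},\quad\delta(0)=0.\tag7$$

A PM equilibrium state has $Q\ge0$, since the sign of a perturbation can be chosen to keep $\Delta=0$. We call the state *nondegenerate* if $Q\ge c\sum_k\delta_k^2/G_k^2$ for some $c>0$. Closeness of states is measured by $\sup_k|G'_k/G_k-1|$. We shall use three general facts.

(a) Equilibrium states exist. Along a convergent sequence of parameters, they have a subsequence converging to an equilibrium state.

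(b) Two distinct solutions of (5) with the same parameters cannot both be arbitrarily close to a nondegenerate state. In particular, such a state is not tricritical.

(c) If $\beta$ is bounded and $\Gamma$ is small, a solution of (5) with $\kappa k^2G_k\le1$ is the equilibrium state.

For (a), note that each term of the sum in (2) is nonpositive and the rest of $\Phi$ is bounded above. Along a maximizing sequence, $G_0$ and all $\kappa k^2G_k$ therefore stay in a compact subset of $(0,\infty)$. This gives a subsequence converging in $\ell^1$. Fatou's lemma shows that the limit is a maximizer, since competitors can be carried between nearby parameters at fixed $\kappa k^2G_k$. Equation (5) then gives uniform convergence of the ratios.

For (b) and (c), let $\delta$ be the difference of two solutions, so that $\delta_k/G_k=O(k^{-2})$. The derivative of $\Phi$ along the segment joining them vanishes at both ends. Since $\Delta$ is convex in $G_0$, it suffices to show that $Q(\delta)>0$ on the segment. We have

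$$|\delta(s)|^2\le4\sum_{k\ne0}G_k^2\;\sum_k\delta_k^2/G_k^2 .$$

This makes $Q$ continuous in $G$, which proves (b). It also proves (c), because both states then have $\sum_{k\neq0}G_k^2=O(\kappa^{-2})$.

We now take $p=3$. For $a\ge0.85$ and $4.367\le y\le y_s$ we shall construct a continuous family $u^{a,y}$ of solutions of (6). With $U=u(0)=1/G_0$, the corresponding parameters are

$$\beta^2=2yU^3/3,\qquad\Gamma=4\pi^2/(\beta aU).$$

The curve $y=y_s$ starts from the classical point $(T_s,0)$ at $a=\infty$. Let $a_E$ be the smallest value such that $u^{a,y_s}$ is an equilibrium state for all $a\ge a_E$. The part $a\geq a_E$ is the second-order line, and we call its end $E$. Our main result is the following.

**(I)** *One has $a_E>0.85$ and $T_E>0.15$. Every state on the second-order line is nondegenerate, including the one at $E$. The line therefore contains no tricritical point.*

**(II)** *At $E$ there is a second equilibrium state. It is a paramagnet with strictly smaller susceptibility.*

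**(III)** *For each $y<y_s$ close to $y_s$, there is a point where two PM equilibrium states coexist, one of them having this value of $y$. Their susceptibilities differ by an amount bounded away from zero. As $y\to y_s$, these points accumulate on the second-order line.*

The proof begins with the construction of $u^{a,y}$. All constants below are valid for $4.367\le y\le4.368$. Put $\varphi=u-1$, so that $\varphi_0=0$ and $\langle\varphi\rangle_k=-\varphi_k$. Equation (6) becomes

$$K(\varphi_k)=ak^2+yV_k,\qquad K(w)=\frac1w-1-y(1-w)^2,\tag8$$

where $V_k=\langle\varphi^2\rangle_k-\varphi_k^2$ is a variance. Parseval's identity gives

$$0\le V_k\le\sum_{l\ne0}\varphi_l^2,\qquad V_j=\sum_{l\ge1}(\varphi_l-\varphi_{l+j})^2\quad(j=1,2).\tag9$$

The function $K$ decreases on $(0,0.35]$ and is smaller than $0.85$ for $w\ge0.238$. The inequality $K(\varphi_k)\ge ak^2$ therefore gives the first two rows of Table I, as one checks by substitution.

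**Table I.** Bounds on the solutions of (8).

| | $\varphi_1$ | $\varphi_2$ | $\varphi_3$ | $\varphi_4$ | $\varphi_k,\ k\ge5$ |
|---|---|---|---|---|---|
| upper bound $b_k$, $a\ge0.85$ | 0.223 | 0.130 | 0.082 | 0.055 | $1/(0.85k^2+5)$ |
| upper bound, $a\ge1.1$ | 0.207 | 0.114 | 0.069 | 0.045 | $1/(1.1k^2+5)$ |
| lower bound, $a=0.85$ | 0.216 | 0.126 | 0.076 | 0.051 | |
| lower bound, $0.85\le a\le1.1$ | 0.199 | 0.110 | 0.064 | 0.042 | |

By convexity, the tail sums are at most the corresponding integrals from $9/2$ to infinity. This gives $\sum_{k\ge5}b_k\le0.24$ and $\sum_{k\ge5}b_k^2\le0.0038$. For the second row the sum of squares is at most $0.0024$. In particular

$$U\le2.46,\qquad T>0.15,\qquad yV_k\le0.71.\tag{10}$$

For $a\le1.1$, the bound $K(\varphi_k)\le ak^2+0.71$ gives the listed lower bounds for $k=3,4$. It also gives $\varphi_1\ge0.17$ and $\varphi_2\ge0.10$, so $\varphi_1>\varphi_2>\varphi_3>\varphi_4$. We next use (9), bounding the terms that involve modes beyond the fourth by $b_l^2$. For the third and fourth rows respectively, $V_2\le0.042$ and $V_2\le0.047$, which gives the entries for $k=2$. With these, $V_1\le0.021$ and $V_1\le0.026$, which gives the entries for $k=1$.

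To prove existence, consider the map $\varphi_k\mapsto K^{-1}(ak^2+yV_k)$. It preserves the box $0\le\varphi_k\le b_k$. For two points of the box, put $\delta=\varphi'-\varphi$ and $\psi=\varphi'+\varphi$. Then

$$\langle\varphi'^2-\varphi^2\rangle_k=\sum_{l\ne0}\delta_l(\psi_l-\psi_{k-l}),\tag{11}$$

so $|V_k'-V_k|\le2b_1\|\delta\|_1$. Also $|K'|\ge b_k^{-2}-2y$ on $(0,b_k]$. The Lipschitz constant in $\ell^1$ is thus at most

$$2yb_1\sum_{k\ne0}(b_k^{-2}-2y)^{-1}<1.95\times0.25<1 .$$

The fixed point $u^{a,y}$ is unique and depends continuously on $(a,y)$.

We turn to its stability. Write a perturbation of $u$ as $\delta=\sum_{k\ge1}\pi_k(1-\cos2\pi ks)$. Then

$$Q=\frac12\sum_{k\ge1}d_k\pi_k^2-\sum_{k,l\ge1}M_{kl}\pi_k\pi_l,\tag{12}$$

with

$$d_k=\varphi_k^{-2}-2y,\qquad M_{kl}=2y-1-y\left(2\varphi_k+2\varphi_l-\varphi_{k+l}-\varphi_{|k-l|}\right).$$

The first row of Table I gives $d_k>0$ and $M_{kl}\ge3.83$.

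At $a=0.85$ the table gives $d_1\le12.7$, $d_2\le54.3$ and $d_3\le164.4$. It also gives $M_{11}\ge4.38$, $M_{12},M_{13}\ge5.84$, and $M_{22},M_{23},M_{33}\ge5.46$. The trial vector $\pi=(0.72,0.20,0.08,0,\dots)$ then has $Q\le4.91-5.05<0$. Hence $u^{0.85,y}$ is not an equilibrium state.

The central step is to show that $u^{a,y}$ is nondegenerate whenever it is an equilibrium state. Suppose it is not. In the variables $\pi_k/\varphi_k$, the form $Q$ is a positive multiple of the identity plus a compact form. It therefore has a null vector. Since $M_{kl}>0$, we may take $\pi_k\ge0$ and $\sum_k\pi_k=1$. With $X_k=\pi_k/(2\varphi_k)$, the null-vector equation is

$$X_k=\frac{\varphi_kR_k}{1-2y\varphi_k^2},\qquad R_k=\sum_lM_{kl}\pi_l .\tag{13}$$

For small $\epsilon<0$ the state $u+\epsilon\delta$ has $\Delta=0$, and $\Phi$ changes by

$$\frac{\epsilon^3}3\Big[1-2\sum_{k\ge1}X_k^3+y\int\delta^3\Big]+O(\epsilon^4).\tag{14}$$

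The Fourier coefficients of $1-\delta$ are nonnegative, so $\int\delta^3\le1+6\sum_{k\ge1}\varphi_k^2X_k^2$. The bracket in (14) is therefore at most $1+y-2S$, where

$$S=\sum_{k\ge1}X_k^2\,(X_k-3y\varphi_k^2).$$

If $S>2.684\ge(1+y)/2$, then $\Phi$ increases, which contradicts equilibrium. Every term of $S$ is nonnegative because $X_k\ge3.83\,\varphi_k$. We bound the first two terms, in two ranges of $a$.

Suppose first that $a\le1.1$. Table I gives $2\varphi_1-\varphi_2\le2\varphi_1-0.11$, and $2\varphi_l-\varphi_{l+1}-\varphi_{l-1}\le0.06$ for all $l\ge2$. Hence

$$R_1\ge1.94y-1-2y\varphi_1-y\pi_1(2\varphi_1-0.17).$$

Substituting $\pi_1=2\varphi_1X_1$ and using (13), we obtain

$$\frac{X_1}{\varphi_1}\ge\frac{7.471-8.736\,\varphi_1}{1-8.734\,\varphi_1^2(1.17-2\varphi_1)}\ge7.8 .$$

To check the last inequality, clear the denominator. The difference of the two sides is positive at $\varphi_1=0.199$ and increases up to $\varphi_1=0.223$. The first term of $S$ is thus at least $7.8^2\varphi_1^3(7.8-3y\varphi_1)\ge2.48$.

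Likewise, $2\varphi_l-\varphi_{l+2}-\varphi_{|l-2|}\le0.218$ for all $l\ge1$, so $R_2\ge6.781-8.736\,\varphi_2$. With $\varphi_2\ge0.11$ this gives $X_2\ge0.715$. The second term of $S$ is then at least $0.25$, and $S\ge2.73$.

Suppose next that $a\ge1.1$. Put $f_k=\pi_k/2=R_k/d_k$, so that $\sum_{k\geq1} f_k=1/2$. The second row of Table I gives $R_k\le2y-1+y(0.207+0.069)\le8.95$, and so

$$\sum_{k\ge3}f_k\le0.0445+0.0185+0.0217<0.085 .$$

The $k$th term of $S$ equals $f_k^3/\varphi_k^3-3yf_k^2$. For all $f\ge0$,

$$112.7f^3-13.11f^2\ge23f-5.04,\qquad674f^3-13.11f^2\ge23f-1.80 .$$

Therefore $S\ge23\times0.415-6.84>2.70$. This proves nondegeneracy in both ranges.

We also need to know that no glassy state competes with $u=u^{a,y_s}$. We claim that any solution $G'$ of (5) with the same parameters and with $t=G_0'/G_0\ge1$ coincides with it. Write $G'/G_0=t+\varphi'$ and $y=y_s$. Equation (5) becomes

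$$\frac1{\varphi'_k}+2yt\varphi_k'=ak^2+A(t)+y\langle\varphi'^2\rangle_k,\qquad A(t)=\frac{1+yt^3-3yt^3\Delta'(yt^3)}t.\tag{15}$$

By (4), $A$ has the parametric form

$$tA=\frac{\sigma+(1+\sigma)q}{q(1-q)},\qquad yt^3=\frac{\sigma}{q(1-q)^2},\qquad q\ge1-\sigma .$$

Differentiating, with $r=(1+\sigma)q/[\sigma+(1+\sigma)q]$, we find

$$\frac{d\ln(tA)}{d\ln t}=\frac{3[2q-1+r(1-q)]}{3q-1}.$$

This is at least $3/2$ because $r\ge1/2$. It is at most $7/4$ when $9(1+\sigma)q^2-(7+10\sigma)q+5\sigma\ge0$, which holds for $q\ge0.64$. Thus

$$(1+y)t^{1/2}\le A(t)\le(1+y)t^{3/4}.$$

Since $t\le U\le2.46$, we can write $A(t)-A(1)=Z(t-1)$ with $2.08\le Z\le4.026$.

We first show that $\varphi'_k\le b_k$. With $w=\varphi'_k$ and $\tau=t-1$, Eq. (15) implies

$$K(w)+(2yw-Z)\tau\ge0.85k^2 .\tag{16}$$

If $w\le0.238$, the second term is nonpositive and $w\le b_k$ follows.

If $w>0.238$, we use $0\le\tau\le1.46-2w$ and $Z\tau\ge(1+y)(\tau/2-\tau^2/8)$. The resulting upper bound on the left side of (16) is convex in $\tau$, so only the endpoints matter. At $\tau=0$ it equals $K(w)<0.85$. At $\tau=1.46-2w$ it is at most

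$$1/w-7.85+22.94w-19.15w^2 .$$

This is also below $0.85$, because the cubic $19.15w^3-22.94w^2+8.7w-1$ is positive both at $w=0.238$ and at its local minimum $w\simeq0.489$. So $w>0.238$ is impossible.

Now subtract the equations for $\varphi$ and $\varphi'$. Using (11) and $\tau=-\sum_{l\ne0}\delta_l$, we get

$$\Big(\frac1{\varphi_k\varphi'_k}-2y\Big)\delta_k=\sum_{l\ne0}\delta_l\Big[Z-2y\varphi'_k-y\psi_l+\frac y2(\psi_{k-l}+\psi_{k+l})\Big].$$

The square bracket lies between $2.08-2y\varphi_k'-2yb_1$ and $4.026-2y\varphi'_k+y(b_1+b_3)$. Its modulus is therefore at most $5.36-2y\varphi'_k$. The resulting bound on $|\delta_k|/\|\delta\|_1$ increases with $\varphi_k$ and $\varphi_k'$, so

$$\|\delta\|_1\le2\sum_{k\ge1}\frac{5.36-2yb_k}{b_k^{-2}-2y}\,\|\delta\|_1\le2\,(0.301+0.084+0.034+0.016+0.021)\,\|\delta\|_1 .$$

The factor is less than $0.92$. Hence $\delta=0$, as claimed.

The phase diagram now follows. By (c), $u^{a,y}$ is an equilibrium state for all large $a$, uniformly in $y$. By (a), there is a smallest $a(y)$ such that it is an equilibrium state for every $a\ge a(y)$. The instability at $a=0.85$ gives $a(y)>0.85$. Together with (10) and nondegeneracy, this proves (I), with $a_E=a(y_s)$.

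Choose $a_j\uparrow a(y)$ such that $u^{a_j,y}$ is not an equilibrium state. By (a), the equilibrium states at these parameters have a limit point, which is an equilibrium state at $a(y)$. By (b), it differs from $u^{a(y),y}$. For $y=y_s$ this second state has $t<1$, by the claim just proved. This is (II).

Finally let $y\uparrow y_s$. Along subsequences, $a(y)$ tends to some $\bar a\ge a_E$. The two coexisting states tend to equilibrium states, which are distinct by (b). One of them is $u^{\bar a,y_s}$, so the other has $t<1$. Since this holds for every subsequence, the ratio of the two values of $G_0$ stays below some $1-\eta$, with $\eta>0$, for all $y$ near $y_s$. Both states are then paramagnetic, and (III) follows.

We discuss next the limit of large $p$, where the same structure becomes explicit. Set

$$T=\theta T_s,\qquad\Gamma=\frac{\gamma}{pT_s},\qquad w=G_0^p .$$

A state is glassy exactly when $w>\theta^2$. Define

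$$\gamma_1=\frac2{e\theta},\qquad\gamma_2=8\theta\ln^2\theta\quad(\theta<1),\qquad\gamma_2=0\quad(\theta\ge1).\tag{17}$$

These curves meet at $\theta=e^{-1/2}$, with different slopes. As $p\to\infty$ at fixed $\theta>e^{-1/2}$ and $\gamma>0$, the equilibrium states behave as follows.

- For $\gamma>\gamma_1$ they are paramagnetic and $w\to0$.
- For $\gamma_2<\gamma<\gamma_1$ they are paramagnetic and $w\to e^{-v}$, where $v\in(0,1)$ solves $v^2e^{-v}=\gamma\theta/2$.
- For $\gamma<\gamma_2$ they are glassy.

For $\theta<e^{-1/2}$, every sequence of PM equilibrium states has $w\to0$, so the glass can be entered only by a jump.

To prove this, put $L=y_s/p\to\infty$. Then $\beta^2/2=L/\theta^2$ and $\kappa=2\pi^2\theta p/(\gamma L)$. Pass to a subsequence along which $p(1-G_0)\to v\in[0,\infty]$, so that $w\to e^{-v}$. Let $v_\theta=-2\ln\theta$ and

$$h_0(v)=\frac{e^{-v}}{\theta^2}-\frac\gamma{2\theta v},\qquad h(v)=\begin{cases}h_0(v),&v\ge v_\theta,\\[2pt]\dfrac{2e^{-v/2}}{\theta}-1-\dfrac{\gamma}{2\theta v},&v\le v_\theta,\end{cases}$$

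with $h_0(\infty)=h(\infty)=0$. The function $h$ is $C^1$.

We first show that solutions of (6), whatever their value of $y$, obey

$$\limsup\,(\Phi+\Delta)/L\le h_0(v).\tag{18}$$

Suppose $v<\infty$. Then $u\ge1-O(1/p)$, and (6) gives $u_k=O(1/(pL))$ uniformly in $k\ne0$. Hence $p(G-G_0)$ is bounded and tends to zero in mean square, so $\int G^p\to e^{-v}$. For any $\ell>0$, the $k$th term of the sum in (2) is at most $\kappa\ell^2G_k-\ln(1+\ell^2/k^2)$. The sum is therefore at most

$$\kappa\ell^2(1-G_0)-2\ln\frac{\sinh\pi\ell}{\pi\ell}.\tag{19}$$

Taking $\ell=\gamma L/(2\pi\theta v)$ gives (18). If $v=0$, take instead $\ell/L$ arbitrarily large.

Suppose $v=\infty$. Write $1-G^2=\sum_{k\ne0}(G^2)_k(1-\cos2\pi ks)$. The total weight is $C=1-\sum_kG_k^2\ge\min(1-G_0,1/2)$, so $pC\to\infty$. Jensen's inequality, used as in the standard bound on concentration functions, gives

$$\int|G|^p\le\int e^{-pC(1-\cos2\pi s)/2}\,ds\to0 .$$

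The other terms of $\Phi+\Delta$ are nonpositive, so (18) holds again.

For a lower bound, fix $v\in(0,\infty)$ and take $G_k=1/[\kappa(k^2+\ell^2)]$ for $k\neq0$, with the same $\ell$. This state has $p(1-G_0)\to v$, attains (19), and satisfies $\int G^p\ge w$. Convexity in $\sqrt y$ gives $y/p-\Delta(y)\ge L(2\sqrt{y/y_s}-1)$. Hence

$$\liminf\max\Phi/L\ge\max h,\qquad\liminf\max(\Phi+\Delta)/L\ge\max h_0.\tag{20}$$

A critical point of $h_0$ obeys $v^2e^{-v}=\gamma\theta/2$, and there $h_0=(1-v)e^{-v}/\theta^2$. The maximum of $h_0$ is thus at the root $v<1$ if $\gamma<\gamma_1$, at $v=\infty$ if $\gamma>\gamma_1$, and at both $v=1$ and $v=\infty$ if $\gamma=\gamma_1$.

For $\theta>e^{-1/2}$ and $\gamma>\gamma_2$, all these points have $v>v_\theta$. Maximizers of $\Phi+\Delta$ solve (6), so by (18) and (20) they have $\Delta=0$ for large $p$. They are then exactly the equilibrium states. This proves the first two cases.

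By the same bounds, the limit $v\ge v_\theta$ of any PM equilibrium states maximizes $h$. It is therefore either infinite or a critical point with $v\le1$. If $\theta<e^{-1/2}$, then $v_\theta>1$, which forces $v=\infty$. If $\theta>e^{-1/2}$ and $\gamma<\gamma_2$, the critical point lies below $v_\theta$, while $h(v_\theta)>1-v_\theta>0$ excludes $v=\infty$. This proves the remaining statements.

These estimates also hold when $\gamma$ varies with $p$ and converges. For $\theta>e^{-1/2}$ and large $p$, every equilibrium state in a small fixed interval around $\gamma_1$ is therefore a paramagnet with either $w>0.3$ or $w<0.1$. Both types occur, and by (a) each occurs on a closed set of $\gamma$. The two sets must intersect. So there is a true first-order PM–PM transition at finite $p$. It is located at $\Gamma\simeq2/(epT)$, and the jump of $G_0^p$ across it tends to $1/e$. It occurs even above $T_s$, where no glass exists.

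These results clarify the role of the PM solution of larger susceptibility, called PM$_2$ and rejected at low temperature in Ref. [2]. It ceases to be a stationary point of $\Phi$ when $y>y_s$. For $y<y_s$ it can be an equilibrium phase, and it is the phase that freezes through the second-order transition. The quantum paramagnet replaces it before the glass boundary loses stability.

Several questions remain open. Our large-$p$ argument gives no explicit threshold, so intermediate values $p\ge4$ are not covered. For $p=3$ we have not shown that the PM–PM coexistence points form a single smooth arc, and we have not located the high-temperature end of this transition. We also make no claim about the interior of the glass phase.
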